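# The Heifetz–Samet Ordinal of Belief Hierarchies over Measurable Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The beliefs of a player in a game with incomplete information can be given by a type or by a coherent hierarchy of beliefs. Heifetz and Samet showed that, over a general measurable space $M$ of states of nature, some coherent hierarchies are not types. The types are recovered by repeatedly discarding the hierarchies that do not define a belief over the remaining ones. We call the number of rounds the *Heifetz–Samet ordinal* of $M$, $\mathfrak H(M)$. We prove in ZFC that the ordinals of separable metrizable spaces are exactly $0$ and the limit ordinals below $\mathfrak c^+$, so that neither $\omega$ nor $\omega_1$ rounds suffice. We also prove that $(2^{\beth_\omega})^+$ rounds suffice for every measurable space, whatever its size.

## 1 Introduction

A model of incomplete information must say what each player believes about the state of nature, about the beliefs of the others, and so on. A *type space* says this implicitly: each type carries a probability measure over states of nature and types of the opponents. A *coherent hierarchy* says it explicitly, by listing compatible beliefs of every finite order. Each type unfolds into a coherent hierarchy. Mertens and Zamir [14] and Brandenburger and Dekel [6] proved the converse for compact and for Polish spaces of states of nature.

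Without topological hypotheses the two descriptions differ. A universal type space still exists, by results of Heifetz and Samet [8] and Moss and Viglizzo [16]; it consists of the hierarchies that occur in some type space. But Heifetz and Samet [10], using a failure of Kolmogorov's theorem of the kind found by Andersen and Jessen [2], exhibited a coherent hierarchy that extends to no $\sigma$-additive belief over the coherent hierarchies. If such hierarchies are discarded, others may lose their support and have to be discarded in turn. This procedure ends at the universal type space. In coalgebraic terms, it continues past $\omega$ the final sequence considered by Viglizzo [20].

Their example leaves the problem of how long the procedure takes. Is common certainty of coherence, that is, $\omega$ rounds, enough? Is any fixed ordinal enough? We know of no earlier answer to either question, and neighbouring results point in different directions. The final sequence converges by $\omega+\omega$ for finitary set functors (Worrell [21]) and for Hausdorff polynomial functors on metric spaces (Adámek, Milius and Moss [1]). On the other hand, no ordinal bounds the length of hierarchies of knowledge [9] or of finitely additive beliefs (Meier [13]). Fukuda [7] proposes to characterize types by extendability to all countable levels. If those levels are taken to be the stages of the final sequence, our results show that they do not suffice. We make no claim about other formalizations of coherence.

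Our examples come from the work of Moroni and Sánchez Terraf [15] on the Zhou ordinal of a labelled Markov process. Starting from [18], they use two extensions of Lebesgue measure that only a nonmeasurable set tells apart. They place copies of this pair on fibers indexed by ordinals, each fiber looking at lower ones, so that a fixpoint iteration can advance only one fiber at a time. We keep this mechanism, and use the choice between the two extensions to conceal the index of the fiber as well.

Section 2 collects background, and Section 3 expresses the procedure as the iteration of an operator $\Theta$. In Section 4 we define $\mathfrak H(M)$ and prove that $\mathfrak H(M)\le(2^{\beth_\omega})^+$ for every measurable space. In Section 5 we construct, for each $\delta<\mathfrak c^+$ that is zero or a limit, a separable space with $\mathfrak H(M)=\delta$. No other values occur for separable spaces. Section 6 lists what remains open.

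## 2 Preliminaries

Subsets of measurable spaces carry the relative $\sigma$-algebra, and products carry the product one. An *embedding* is an isomorphism onto a subspace. A space is *separable* if it is countably generated and separates points; equivalently, if it embeds in $[0,1]$ [11, 12.1]. We write $\Delta(X)$ for the probability measures on $X$, with the $\sigma$-algebra generated by the evaluations $\mu\mapsto\mu(B)$.

A set $A\subseteq X$ is *$\mu$-thick* if it meets every measurable set of positive measure. In that case $B\cap A\mapsto\mu(B)$ is a measure on $A$. Hence the natural map $\Delta(A)\to\Delta(X)$ is an embedding, and its image consists of the measures for which $A$ is thick.

**Lemma 2.1.** *Let $f:X\to X'$ be a Borel map between standard Borel spaces and $\mu\in\Delta(X)$. A set $A\subseteq X'$ is $f_*\mu$-thick if and only if $f^{-1}(A)$ is $\mu$-thick.*

*Proof.* If $\mu(B)>0$, the analytic set $f(B)$ is $f_*\mu$-measurable and has positive measure. So it meets $A$ whenever $A$ is thick. The converse is immediate. ∎

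**Example 2.2.** Let $\mathfrak m$ be Lebesgue measure on $(0,1)$. Let $V$ be a set such that both $V$ and its complement are thick, for instance a Bernstein set. Then $\mathfrak m$ has two extensions to the $\sigma$-algebra generated by $V$ and the Borel sets, with $\mathfrak m_0(V)=0$ and $\mathfrak m_1(V)=1$. This is the extreme case of the Łoś–Marczewski pair [12] used in [15].

Give $R:=(0,1)^\omega$ the measure $\mathfrak m^\omega$, and define $\chi:R\to2^\omega$ by $\chi(c)(n)=1$ iff $c_n\in V$. For each $z\in2^\omega$, the product $\bigotimes_n\mathfrak m_{z(n)}$ extends $\mathfrak m^\omega$ and is concentrated on $\chi^{-1}(z)$. Therefore *every fiber of $\chi$ is thick*.

Fix $k\ge1$; there will be $k+1$ players. For a nonempty measurable space $M$, put
$$F_M(X):=\Delta(M\times X^k).$$

**Definition 2.3.** A *type space* over $M$ is a measurable space $S$ with a measurable map $\varphi:S\to F_M(S)$.

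A type space with one set of types for each player is brought to this form by taking the disjoint union and ordering each player's opponents.

**Definition 2.4.** The *final sequence* of $F_M$ starts with a one-point space $H_0(M)$. It continues with $H_{\alpha+1}(M):=F_M(H_\alpha(M))$, and with inverse limits at limit ordinals. The connecting maps are generated from $H_1(M)\to H_0(M)$ by applying $F_M$ and taking limits. The elements of $H_\omega(M)$ are the *coherent hierarchies*.

A type space has compatible maps $h_\alpha:S\to H_\alpha(M)$ with $h_{\alpha+1}=F_M(h_\alpha)\circ\varphi$. We call $h:=h_\omega$ its *hierarchy map*. Maps that commute with beliefs preserve hierarchies. A coherent hierarchy *is a type* if it lies in the range of some hierarchy map.

**Theorem 2.5** ([14, 6]). *If $K$ is standard Borel, then so is $H_\omega(K)$, and $H_{\omega+1}(K)\to H_\omega(K)$ is an isomorphism.*

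We need the same isomorphism for cubes. Write $T(I):=H_\omega(2^I)$. A tuple $a:J\to I$ induces the map $x\mapsto x\circ a$ from $2^I$ to $2^J$. We denote the resulting map $T(I)\to T(J)$ by $t\mapsto t\circ a$.

**Lemma 2.6.** *$T(I)$ is the inverse limit of the spaces $T(J)$ with $J\subseteq I$ countable, and each of its measurable sets is pulled back from one of them. Moreover, $H_{\omega+1}(2^I)\to T(I)$ is an isomorphism.*

*Proof.* We show by induction on $\alpha\le\omega+1$ that the first assertion holds for $H_\alpha(2^I)$. The property is preserved by finite products and by limits of sequences. To see that $\Delta$ preserves it, note that the projections are onto, because $2^J$ is a retract of $2^I$. Also, countably many measurable sets are always pulled back from a single $J$. So a compatible family of measures defines a $\sigma$-additive measure on the limit. The second assertion now follows from Theorem 2.5, applied to each $2^J$. ∎

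**Theorem 2.7** (Mycielski [17]). *Let $\mu$ be an atomless probability on a standard Borel space and $N$ a $\mu\otimes\mu$-null Borel set. There is a set of cardinality $\mathfrak c$ no two distinct points of which form a pair in $N$.*

## 3 The operator $\Theta$

Enumerating the measurable subsets of $M$ gives a map $M\to2^\kappa$, with $\kappa$ infinite. Replacing $M$ by its image does not change the $\sigma$-algebra of any product $M\times X$, up to isomorphism, and so does not change $F_M$. We may thus assume that $M\subseteq K$, where $K$ is a cube or a standard Borel space. The latter choice is available when $M$ is separable.

Put $T:=H_\omega(K)$, and let $\tau:T\to F_K(T)$ be the inverse of the connecting map. The hierarchy map of $(T,\tau)$ is the identity. Every type space over $K$ satisfies $\tau\circ h=F_K(h)\circ\varphi$.

**Definition 3.1.** For $A\subseteq T$, let
$$\Theta(A):=\{t\in T\mid M\times A^k\text{ is }\tau(t)\text{-thick}\}.$$

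This operator is monotone. By induction, $H_\alpha(M)$ embeds in $H_\alpha(K)$, compatibly with the connecting maps. For $\alpha\ge\omega$ the latter space is identified with $T$. Let $C_\alpha\subseteq T$ be the image of $H_{\omega+\alpha}(M)$.

**Proposition 3.2.** *The sets $C_\alpha$ decrease, $C_{\alpha+1}=\Theta(C_\alpha)$, and $C_\lambda=\bigcap_{\alpha<\lambda}C_\alpha$ for limit $\lambda$. Their eventual value $C_\infty$ is the set of types over $M$, and it includes every $A$ with $A\subseteq\Theta(A)$.*

*Proof.* Under the embeddings the connecting maps become inclusions, which gives the first and third assertions. The second is the description of the image of $\Delta(M\times C_\alpha^k)$ in $\Delta(K\times T^k)$.

A type lies in every $C_\alpha$, by means of the maps $h_{\omega+\alpha}$. Conversely, if $A\subseteq\Theta(A)$, then $\tau$ restricts to a measurable map $A\to F_M(A)$. The hierarchy map of this type space is the inclusion, so $A$ consists of types. This applies in particular to $A=C_\infty$. ∎

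**Lemma 3.3.** *Let $K=2^\kappa$ and $t\in T$. Suppose that for each $a\in\kappa^\omega$ there is $t'\in C_\infty$ with $t'\circ a=t\circ a$. Then $t\in C_\infty$.*

*Proof.* A measurable set $B$ with $\tau(t)(B)>0$ depends only on the coordinates listed by some $a$. For the corresponding $t'$ we have $\tau(t')(B)=\tau(t)(B)$, so $B$ meets $M\times C_\infty^k$. Thus $t\in\Theta(C_\infty)=C_\infty$. ∎

In the standard Borel case it is convenient to iterate from the top. Define $Y_0:=T$ and $Y_{\alpha+1}:=\Theta(Y_\alpha)$, taking intersections at limits.

**Proposition 3.4.** *If $K$ is standard Borel, then $Y_{\omega+\alpha}=C_\alpha$ for all $\alpha$.*

*Proof.* We check that $Y_n=h_n^{-1}(H_n(M))$, where $h_n:T\to H_n(K)$. We have $h_{n+1}(t)\in H_{n+1}(M)$ iff $M\times H_n(M)^k$ is thick for the image of $\tau(t)$ under $\mathrm{id}\times h_n^k$. By Lemma 2.1 and the inductive hypothesis, this holds iff $t\in\Theta(Y_n)$. Hence $Y_\omega=C_0$, and Proposition 3.2 gives the rest. ∎

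## 4 The Heifetz–Samet ordinal

**Definition 4.1.** The *Heifetz–Samet ordinal* $\mathfrak H(M)$ is the least $\alpha$ such that $C_\alpha=C_\infty$.

Equivalently, it is the least $\alpha$ such that the final sequence has converged at $\omega+\alpha$. In particular it does not depend on $K$. All coherent hierarchies are types exactly when $\mathfrak H(M)=0$, and the result of [10] is that $\mathfrak H(M)>0$ is possible.

**Proposition 4.2.** *Let $M$ be a nonempty subset of a standard Borel space $K$.*

1. *$\mathfrak H(M)<\mathfrak c^+$.*
2. *$\mathfrak H(M)$ is zero or a limit ordinal.*
3. *If $M$ is universally measurable, then $\mathfrak H(M)=0$.*

*Proof.* The first item holds because $|T|\le\mathfrak c$.

For the second, let $t\in C_\alpha\setminus C_{\alpha+1}$ and $m\in M$. The hierarchy whose belief is the point mass at $(m,t,\dots,t)$ lies in $C_{\alpha+1}\setminus C_{\alpha+2}$.

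For the third, recall that $\mu\mapsto\mu(A)$ is universally measurable when $A$ is [5, Cor. 7.46.1]. So every $Y_n$ is universally measurable, and for such sets thick means conull. If $t\in Y_\omega$, then $\tau(t)$ gives measure one to each $M\times Y_n^k$, and hence to $M\times Y_\omega^k$. ∎

For general spaces, counting hierarchies gives only a bound that grows with $M$. We now obtain one that does not. For the rest of this section $M\subseteq2^\kappa$, and
$$\Lambda:=(2^{\beth_\omega})^+.$$
The plan is to assemble a type from hierarchies that survive many rounds, using a different copy of the coordinates at each depth. The first step is to represent hierarchies by random variables. This is the sampling familiar from de Finetti's theorem; compare [3].

**Lemma 4.3.** *One can assign to each $t\in T(I)$ a law $\mathbb P_t$ for a family $(X_i)_{i\in I}$ of random elements of Cantor space, in such a way that:*

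1. *for $a:J\to I$, the law of $X_a:=(X_{a(j)})_{j\in J}$ under $\mathbb P_t$ is $\mathbb P_{t\circ a}$;*
2. *the map $t\mapsto\mathbb P_t$ is injective.*

*Proof.* Suppose first that $I$ is countable. Draw independent samples $(x_n,t_{n,1},\dots,t_{n,k})$, $n\in\omega$, from $\tau(t)$. Repeat the procedure independently from each $t_{n,j}$, and continue in this way. We obtain an array $(x_v)$ of points of $2^I$, indexed by a fixed countable set. Put $X_i:=(x_v(i))_v$. The first item holds because $\tau$ commutes with reindexing.

We claim that for each $r$ there is a Borel function of the array that equals $h_r(t)$ almost surely, for every $t$. Given such a function for $r$, apply it to the subarrays to recover the $h_r(t_{n,j})$. The tuples $(x_n,h_r(t_{n,1}),\dots,h_r(t_{n,k}))$ are independent with law $h_{r+1}(t)$. That law is the limit of their empirical measures, which proves the claim and the second item.

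For uncountable $I$, use Kolmogorov's theorem and Lemma 2.6. ∎

We write $X_d\perp X_c\mid X_b$ for conditional independence. Fix $t\in T(\kappa)$ and a function $E$ on $\kappa^\omega$. Let $z\in T(\omega\sqcup\omega)$ and let $\varepsilon$ be a value of $E$. We say that $(z,\varepsilon)$ is *free over* $b\in\kappa^\omega$ if for every $c\in\kappa^\omega$ there is $d\in\kappa^\omega$ such that
$$t\circ(d,b)=z,\qquad E(d)=\varepsilon,\qquad X_d\perp X_c\mid X_b\ \text{ under }\mathbb P_t.$$
The next lemma is a form of the local character of independence in stability theory; see [4] for the stability of random variables.

**Lemma 4.4.** *Let $\mu=\mu^{\aleph_0}$ be an infinite cardinal, and suppose that $E$ takes at most $\mu$ values. For all $t\in T(\kappa)$ and $a\in\kappa^\omega$ there is $e\in\kappa^\mu$, with $e{\restriction}\omega=a$, that has the following property. For each $d\in\kappa^\omega$ there is $b\in\mu^\omega$ such that*

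1. *$X_d\perp X_e\mid X_{e\circ b}$ under $\mathbb P_t$;*
2. *$(t\circ(d,e\circ b),E(d))$ is free over $e\circ b$.*

*Proof.* Whenever a pair is not free over a tuple, choose a $c$ witnessing this. There are at most $\mu$ pairs. Closing off in $\omega_1$ steps, we find $B\subseteq\kappa$ of size at most $\mu$ that includes the range of $a$ and the ranges of all the witnesses chosen for tuples in $B^\omega$. Let $e$ enumerate $B$, beginning with $a$.

Given $d$, the conditional law of $X_d$ given $X_e$ depends on countably many coordinates. This gives $b$ satisfying (1). If (2) failed, the chosen witness $c$ would lie in $B^\omega$. But by (1), $d$ itself meets the three requirements for this $c$, a contradiction. ∎

We call such an $e$ a *base*. Put $\mu_n:=\beth_{2n+2}$. We define by recursion functions $E_n$ on $\kappa^\omega$, each with at most $\mu_n$ values. Start with
$$E_0(a):=\{m\circ a\mid m\in M\}\subseteq2^\omega.$$
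Given $E_n$, choose for all $t$ and $a$ a base $e=e_n(t,a)\in\kappa^{\mu_n}$ with respect to $E_n$. Let $\operatorname{tp}_n(t,a)$ be the pair consisting of

- the law of $X_e$ under $\mathbb P_t$, and
- the set of triples $(b,z,\varepsilon)$ such that $b\in\mu_n^\omega$ and $(z,\varepsilon)$ is free over $e\circ b$, for $t$ and $E_n$.

A law is determined by its finite-dimensional marginals, so $\operatorname{tp}_n$ takes at most $2^{\mu_n}$ values. Therefore
$$E_{n+1}(a):=\{\operatorname{tp}_n(u,a)\mid u\in T(\kappa)\}$$
takes at most $\mu_{n+1}$ values.

For $d\in\kappa^\omega$, write $\hat d:=\mathrm{id}\times d:\omega\times\omega\to\omega\times\kappa$. For $c:\omega\times\omega\to\kappa$, write $c_n:=c(n,\cdot)$ for its rows.

**Definition 4.5.** A hierarchy $y\in T(\omega\times\kappa)$ is *good* if for all $d\in\kappa^\omega$ and $\alpha<\Lambda$ there are $w\in C_\alpha$ and $c:\omega\times\omega\to\kappa$ such that
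$$w\circ c=y\circ\hat d\qquad\text{and}\qquad E_n(c_n)=E_n(d)\ \text{ for all }n.$$

**Lemma 4.6.** *Let $a\in\kappa^\omega$ and $z\in T(\omega\times\omega)$. Suppose that for every $\alpha<\Lambda$ there are $w\in C_\alpha$ and $c:\omega\times\omega\to\kappa$ with $w\circ c=z$ and $E_{n+1}(c_n)=E_{n+1}(a)$ for all $n$. Then there is a good $y$ with $y\circ\hat a=z$.*

*Proof.* Choose such a pair $(w,c)$ for each $\alpha$, and put $e^n:=e_n(w,c_n)$. Consider the sequence $(\operatorname{tp}_n(w,c_n))_n$ together with the joint law $\nu$ of $(X_{e^n})_n$ under $\mathbb P_w$. These data take at most $2^{\beth_\omega}$ values, so they are constant on a cofinal subset of $\Lambda$. We keep only the pairs indexed by that subset.

Since $\operatorname{tp}_n(w,c_n)\in E_{n+1}(c_n)=E_{n+1}(a)$, there is $u_n\in T(\kappa)$ with
$$\operatorname{tp}_n(u_n,a)=\operatorname{tp}_n(w,c_n).\tag{1}$$
Put $f^n:=e_n(u_n,a)$. For $d\in\kappa^\omega$, let $Q^d_n(\cdot\mid x)$ be the conditional law of $X_d$ given $X_{f^n}=x$ under $\mathbb P_{u_n}$. Define
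$$L^d:=\int\bigotimes_nQ_n^d(\cdot\mid x_n)\;d\nu\big((x_n)_n\big).$$
By (1), the $n$th marginal of $\nu$ is the law of $X_{f^n}$ under $\mathbb P_{u_n}$. So $L^d$ does not depend on the versions chosen, and the laws $L^d$ are compatible with reindexing of $d$.

*Claim. For each $d$ and each retained $w$ there is $c^*:\omega\times\omega\to\kappa$ with $\mathbb P_{w\circ c^*}=L^d$ and $E_n(c_n^*)=E_n(d)$ for all $n$.*

Apply Lemma 4.4 to $u_n$, $f^n$ and $d$, obtaining $b_n\in\mu_n^\omega$. Then $Q_n^d(\cdot\mid x)$ can be taken to depend only on $x\circ b_n$. The pair $(u_n\circ(d,f^n\circ b_n),E_n(d))$ is free over $f^n\circ b_n$ for $u_n$. By (1), it is also free over $e^n\circ b_n$ for $w$.

Let $Z:=(X_{e^m\circ b_m})_{m\in\omega}$, which involves countably many coordinates. By freeness we can choose $c_0^*,c_1^*,\dots$ successively so that
$$w\circ(c_n^*,e^n\circ b_n)=u_n\circ(d,f^n\circ b_n),\qquad E_n(c_n^*)=E_n(d),$$
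and so that, under $\mathbb P_w$,
$$X_{c_n^*}\perp(Z,X_{c_0^*},\dots,X_{c_{n-1}^*})\mid X_{e^n\circ b_n}.$$
Given $Z$, the variables $X_{c_n^*}$ are then independent, with laws $Q_n^d(\cdot\mid X_{e^n})$. Their joint law is $L^d$, which proves the claim.

By the claim and Lemma 4.3, each $L^d$ equals $\mathbb P_{y_d}$ for a unique $y_d\in T(\omega\times\omega)$, and the $y_d$ are compatible with reindexing. Lemma 2.6 gives $y\in T(\omega\times\kappa)$ with $y\circ\hat d=y_d$ for all $d$. The claim says that $y$ is good.

Finally, $f^n$ begins with $a$, so $Q_n^a(\cdot\mid x)$ is the point mass at $x{\restriction}\omega$. Since $e^n$ begins with $c_n$, we get $L^a=\mathbb P_{w\circ c}=\mathbb P_z$. Hence $y\circ\hat a=z$. ∎

**Theorem 4.7.** *Every nonempty measurable space $M$ satisfies $\mathfrak H(M)\le(2^{\beth_\omega})^+$.*

*Proof.* Let $s(n,i):=(n+1,i)$. For any index set $I$, make $T(\omega\times I)$ into a type space over $2^I$ by letting $\varphi(y)$ be the image of $\tau(y)$ under
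$$(x,y_1,\dots,y_k)\mapsto\big(x(0,\cdot),\;y_1\circ s,\dots,y_k\circ s\big).$$
Let $G\subseteq T(\omega\times\kappa)$ be the set of good hierarchies. We first show that $M\times G^k$ is $\varphi(y)$-thick for every $y\in G$.

Let $\varphi(y)(B)>0$. There are $d\in\kappa^\omega$ and a Borel set $B_0$ such that
$$(x,(y_j)_j)\in B\iff(x\circ d,(y_j\circ\hat d)_j)\in B_0.$$
Given $\alpha<\Lambda$, take $w\in C_{\alpha+1}$ and $c$ as in Definition 4.5. Since $w\circ c=y\circ\hat d$, the measure $\tau(w)$ gives mass $\varphi(y)(B)$ to the set of $(x,(w_j)_j)$ such that
$$\big(x\circ c_0,\;(w_j\circ c\circ s)_j\big)\in B_0.\tag{2}$$
As $w\in\Theta(C_\alpha)$, some point of $M\times C_\alpha^k$ satisfies (2).

The set $B_0$ has at most $\mathfrak c$ elements. So the left side of (2) takes one value $(x^*,(z_j)_j)$ for cofinally many $\alpha$. Since $x^*\in E_0(c_0)=E_0(d)$, there is $m\in M$ with $m\circ d=x^*$. The $n$th row of $c\circ s$ is $c_{n+1}$, and $E_{n+1}(c_{n+1})=E_{n+1}(d)$. Lemma 4.6 therefore gives good $y_j$ with $y_j\circ\hat d=z_j$. The point $(m,(y_j)_j)$ lies in $B\cap(M\times G^k)$, as required.

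It follows that $h(G)\subseteq\Theta(h(G))$, and so $h(G)\subseteq C_\infty$.

Now let $t\in C_\Lambda$ and $a\in\kappa^\omega$, and put $\pi(n,i):=i$. Apply Lemma 4.6 with $w=t$ and $c=a\circ\pi$. We obtain a good $y$ with $y\circ\hat a=t\circ a\circ\pi$. The map $y\mapsto y\circ\hat a$ commutes with $\varphi$, once states of nature are reindexed by $a$. Since $\pi\circ s=\pi$, the map $t'\mapsto t'\circ\pi$ from $(T(\omega),\tau)$ to $(T(\omega\times\omega),\varphi)$ also commutes with beliefs. Hence
$$h(y)\circ a=h(y\circ\hat a)=h(t\circ a\circ\pi)=t\circ a.$$
By Lemma 3.3, $t\in C_\infty$. ∎

## 5 The example

Let $K$ be the standard Borel space of nonempty finite sequences of elements of $R$. We call its elements *nodes*, and we call $p^\frown c$ a *child* of $p$. Let $\gamma>0$ be an ordinal and $\rho:K\to\gamma\cup\{\infty\}$, where $\infty$ lies above all ordinals. Define $M(\rho)$ to be the set of nodes $q$ such that, whenever $p'$ is a prefix of $q$ (possibly $q$ itself) and a child of a node $p$,
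$$\rho(p')<\rho(p)\quad\text{or}\quad\rho(p)=\infty.$$
This set is closed under prefixes and contains all nodes of length one. Throughout this section $M=M(\rho)$.

We say that $\rho$ is *spread* if $\{c\in R\mid\rho(p^\frown c)=\xi\}$ is thick for every $\xi<\gamma$ and every finite sequence $p$, including the empty one. Example 2.2 provides spread functions for all $\gamma<\mathfrak c^+$: take a surjection $g:2^\omega\to\gamma$ and put
$$\rho(p^\frown c):=g(\chi(c)).\tag{3}$$
The level sets of $\rho$ play the role of the fibers in [15].

Make $K$ into a type space over itself as follows. The type $p$ believes that the state of nature is $p^\frown c$, with $c$ distributed according to $\mathfrak m^\omega$, and that every opponent has type $p^\frown c$. Let $h:K\to T$ be the hierarchy map.

**Lemma 5.1.** *Let $\rho$ be spread, and let $p\in M$ with $\rho(p)<\gamma$. Then $h(p)\in Y_\alpha$ if and only if $\alpha\le\rho(p)$. In particular, $Y_\alpha\ne Y_{\alpha+1}$ for all $\alpha<\gamma$.*

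*Proof.* We use induction on $\alpha$; only the successor step needs an argument. By Lemma 2.1, $h(p)\in Y_{\alpha+1}$ iff the set
$$\{c\mid p^\frown c\in M\text{ and }h(p^\frown c)\in Y_\alpha\}$$
is thick. By the inductive hypothesis this set equals $\{c\mid\alpha\le\rho(p^\frown c)<\rho(p)\}$. It is thick if $\alpha<\rho(p)$, and empty otherwise. The last assertion follows by considering nodes of length one. ∎

Since (3) is explicit in $V$, we obtain a dichotomy for definable spaces.

**Corollary 5.2.** *If all projective sets are Lebesgue measurable, then $\mathfrak H(M)=0$ for every nonempty projective $M\subseteq[0,1]$. Otherwise, some projective $M\subseteq[0,1]$ has $\mathfrak H(M)>\omega_1$.*

*Proof.* In the first case projective sets are universally measurable, by the isomorphism theorem for measures [11, 17.41], and Proposition 4.2 applies.

In the second case, let $A$ be projective and nonmeasurable. Remove a Borel kernel of $A$ from a Borel hull of $A$. What remains is a Borel set of positive measure in which both $A$ and its complement are thick. The isomorphism theorem then yields a projective $V$ as in Example 2.2.

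Let $g(z)$ be the order type of the well-ordering of a subset of $\omega$ coded by $z$, and $\omega_1$ if $z$ codes none. With $\rho$ as in (3), the set $M(\rho)$ is projective. Lemma 5.1 and Proposition 3.4 give $C_{\omega_1}\ne C_{\omega_1+1}$. Finally, $K$ is Borel isomorphic to $[0,1]$. ∎

The second case holds in the constructible universe. The first is consistent relative to an inaccessible cardinal [19].

Lemma 5.1 gives only a lower bound, because other hierarchies might be discarded later than the $h(p)$. To obtain exact values we have to control all of them.

Let $\Omega:=K\times T^k$. For $w=(p,t_1,\dots,t_k)$, put $o(w):=p$ and $P(w):=\frac1k\sum_j\tau(t_j)$. Then $P$ is a Borel Markov kernel on $\Omega$ that does not depend on $\rho$. We write $P^n$ for its iterates, with $P^0(w)$ the point mass at $w$. The sets $\Omega_\alpha:=M\times Y_\alpha^k$ satisfy
$$\Omega_{\alpha+1}=\{w\in\Omega_0\mid\Omega_\alpha\text{ is }P(w)\text{-thick}\}.$$

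Let $\operatorname{At}(w)$ be the set of nodes $q$ such that, for some $n\ge0$,
$$P^n(w)\{w'\mid q\text{ is a prefix of }o(w')\}>0.$$
This set is countable, is closed under prefixes, and contains $o(w)$. The relation $q\in\operatorname{At}(w)$ is Borel. By the Lusin–Novikov theorem, $\operatorname{At}(w)=\{a_i(w)\mid i\in\omega\}$ for some Borel functions $a_i$ [11, 17.25 and 18.10].

**Lemma 5.3.** *If $w\in\Omega_{\alpha+n}$, then $\Omega_\alpha$ is $P^n(w)$-thick. If $w\in\Omega_\omega$, then $\operatorname{At}(w)\subseteq M$.*

*Proof.* If $P^{n+1}(w)(B)>0$, the Borel set $\{w'\mid P^n(w')(B)>0\}$ has positive $P(w)$-measure. The first assertion follows by induction on $n$. Taking $\alpha=0$, we see that for $w\in\Omega_\omega$ each $q\in\operatorname{At}(w)$ is a prefix of an element of $M$. ∎

We next measure how large $\rho(p)$ has to be for $w$ to survive. For $\xi<\omega_1$, define $N_\xi\subseteq\Omega\times K$ by recursion. We put $(w,p)\in N_\xi$ iff for all $n\ge0$ and $P^n(w)$-almost all $w'$,
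$$\text{every child }q\in\operatorname{At}(w')\text{ of }p\text{ satisfies }(w',q)\in\textstyle\bigcup_{\eta<\xi}N_\eta.$$
These sets are Borel and increase with $\xi$.

For $\theta<\omega_1$, let $D_\theta(w,p)$ be the least $\xi\le\theta$ with $(w,p)\in N_\xi$, or $\infty$ if there is none. Let $\Omega^\theta$ be the Borel set of those $w$ such that, for all $n\ge0$ and $P^n(w)$-almost all $w'$,
$$q\in\operatorname{At}(w')\text{ and }(w',q)\in N_{\theta+1}\implies(w',q)\in N_\theta.$$
None of these objects depends on $\rho$.

**Lemma 5.4.** *Every $w$ belongs to some $\Omega^\theta$. If $w\in\Omega^\theta$, then $P^n(w)(\Omega^\theta)=1$ for all $n$, and the following hold for $p\in\operatorname{At}(w)$.*

1. *$D_\theta(w',p)\le D_\theta(w,p)$ for $P(w)$-almost all $w'$.*
2. *If $D_\theta(w,p)<\infty$, every child $q\in\operatorname{At}(w)$ of $p$ has $D_\theta(w,q)<D_\theta(w,p)$.*
3. *Let $\xi$ be any ordinal with $\xi<D_\theta(w,p)$. For some $n$, the set of $w'$ such that some child $q\in\operatorname{At}(w')$ of $p$ has $D_\theta(w',q)\ge\xi$ has positive $P^n(w)$-measure.*

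*Proof.* The countably many monotone functions
$$\xi\mapsto P^n(w)\{w'\mid(w',a_i(w'))\in N_\xi\}$$
are eventually constant on $\omega_1$. This gives $\theta$ with $w\in\Omega^\theta$. The equality $P^n(w)(\Omega^\theta)=1$ and item (1) follow from the Chapman–Kolmogorov equations. Item (2) is the case $n=0$ of the definition of $N_\xi$.

If $\xi\le\theta$, item (3) restates that $(w,p)\notin N_\xi$. If $\xi>\theta$, then $(w,p)\notin N_\theta$, and hence $(w,p)\notin N_{\theta+1}$ because $w\in\Omega^\theta$. This provides children with $D_\theta=\infty$. ∎

**Lemma 5.5.** *If $w\in\Omega^\theta$, $p\in\operatorname{At}(w)$ and $\rho(p)<D_\theta(w,p)$, then $w\notin\Omega_{\rho(p)+\omega}$.*

*Proof.* We use induction on the ordinal $\rho(p)=\delta+r$, where $\delta$ is zero or a limit and $r<\omega$. For $i\le r+1$, let $B_i$ be the Borel set of $w'\in\Omega^\theta$ for which some $q\in\operatorname{At}(w')$ extends $p$ by exactly $i$ terms and satisfies
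$$D_\theta(w',q)\ge\delta+(r+1-i).$$
Then $w\in B_0$. By Lemma 5.4(3), each $w'\in B_i$ with $i\le r$ gives $B_{i+1}$ positive $P^n(w')$-measure for some $n$. By countable additivity, $P^n(w)(B_{r+1})>0$ for some $n$.

Suppose that $\delta=0$. By the definition of $\operatorname{At}$, for some $n'$ the set of $w'$ such that $o(w')$ extends $p$ by at least $r+1$ terms has positive $P^{n'}(w)$-measure. Since $\rho(p)=r$, no such node lies in $M$. Lemma 5.3 gives $w\notin\Omega_{n'}$.

Suppose that $\delta$ is a limit and $w\in\Omega_{\delta+n}$. Lemma 5.3 gives $w'\in B_{r+1}\cap\Omega_\delta$. The node $q$ witnessing $w'\in B_{r+1}$ lies in $\operatorname{At}(w')\subseteq M$, so $\rho(q)<\delta\le D_\theta(w',q)$. The inductive hypothesis gives $w'\notin\Omega_{\rho(q)+\omega}$. This is a contradiction, since $\rho(q)+\omega\le\delta$. ∎

We now choose $\rho$ so that this is the only obstruction to survival.

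**Lemma 5.6.** *Let $0<\lambda<\mathfrak c^+$. There is a spread $\rho:K\to\lambda\cup\{\infty\}$ with the following property. Whenever $\theta<\omega_1$, $w\in\Omega$, and $B$ is Borel with $P(w)(B)>0$, there is $w'\in B$ such that for all $q\in\operatorname{At}(w')\setminus\operatorname{At}(w)$,*
$$\rho(q)=\begin{cases}D_\theta(w',q)&\text{if }D_\theta(w',q)<\lambda,\\ \infty&\text{otherwise.}\end{cases}\tag{4}$$

*Proof.* There are $\mathfrak c$ triples $(\theta,w,B)$. Being spread amounts to $\mathfrak c$ further requirements, one for each $p$, each $\xi<\lambda$ and each Borel subset of $R$ of positive measure. We meet all requirements in a recursion of length $\mathfrak c$, assigning countably many values at each stage. At any stage, the set $U$ of nodes that already have a value has size less than $\mathfrak c$.

A requirement of the second kind is met by choosing $c$ in the given Borel set with $p^\frown c\notin U$, and putting $\rho(p^\frown c):=\xi$.

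For $(\theta,w,B)$, put $A(w'):=\operatorname{At}(w')\setminus\operatorname{At}(w)$. It suffices to find $w'\in B$ with $A(w')\cap U=\varnothing$, since we can then define $\rho$ on $A(w')$ by (4). We may assume that $A(w')\neq\varnothing$ for all $w'\in B$. For every node $q$,
$$P(w)\{w'\mid q\in A(w')\}=0,$$
since otherwise $q$ would belong to $\operatorname{At}(w)$. Hence $P(w)$ is atomless on $B$, and the Borel relation $A(w')\cap A(w'')\ne\varnothing$ is null for $P(w)\otimes P(w)$. Theorem 2.7, applied to the normalized restriction of $P(w)$ to $B$, gives $\mathfrak c$ points of $B$ whose sets $A(w')$ are pairwise disjoint. One of these sets misses $U$.

Nodes left without a value at the end receive the value $0$. ∎

**Theorem 5.7.** *Let $\lambda<\mathfrak c^+$ be a limit ordinal, and let $\rho$ be as in Lemma 5.6. For $M=M(\rho)$, the least $\alpha$ with $Y_\alpha=Y_{\alpha+1}$ is $\lambda$.*

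*Proof.* By Lemma 5.1, it is enough to show that $\Omega_\lambda\subseteq\Omega_{\lambda+1}$. Fix $\theta$ and put
$$G:=\{w\in\Omega^\theta\mid\operatorname{At}(w)\subseteq M\text{ and }\rho(p)\ge D_\theta(w,p)\text{ for all }p\in\operatorname{At}(w)\}.$$
Lemmas 5.3 and 5.5 give $\Omega_\lambda\cap\Omega^\theta\subseteq G\subseteq\Omega_0$. We show that $G$ is $P(w)$-thick for each $w\in G$. By induction this implies $G\subseteq\Omega_\alpha$ for all $\alpha$. Since the sets $\Omega^\theta$ cover $\Omega$, the theorem follows.

Let $w\in G$ and $P(w)(B)>0$. By Lemma 5.4, after removing a null set we may assume that every $w'\in B$ lies in $\Omega^\theta$ and satisfies $D_\theta(w',p)\le D_\theta(w,p)$ for all $p\in\operatorname{At}(w)$. Choose $w'\in B$ satisfying (4). Then
$$\rho(p)\ge D_\theta(w',p)\quad\text{for all }p\in\operatorname{At}(w').$$
For $p\in\operatorname{At}(w)$ this holds because $w\in G$, and for the other nodes it holds by (4).

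It remains to see that $\operatorname{At}(w')\subseteq M$. Let $q\in\operatorname{At}(w')$ be a child of a node $p$ with $\rho(p)<\infty$. We need $\rho(q)<\rho(p)$. If $q\in\operatorname{At}(w)$, this holds because $q\in M$. Otherwise Lemma 5.4(2) gives
$$D_\theta(w',q)<D_\theta(w',p)\le\rho(p)<\lambda,$$
and $\rho(q)=D_\theta(w',q)$ by (4). Thus $w'\in B\cap G$. ∎

**Theorem 5.8.** *The Heifetz–Samet ordinals of nonempty separable spaces are exactly $0$ and the limit ordinals below $\mathfrak c^+$.*

*Proof.* Proposition 4.2 excludes all other values. If $\delta<\mathfrak c^+$ is zero or a limit, apply Theorem 5.7 with $\lambda=\omega+\delta$. Proposition 3.4 gives $\mathfrak H(M(\rho))=\delta$. ∎

The case $\lambda=\omega$ shows that the hypothesis of Proposition 4.2(3) is not necessary. Here all coherent hierarchies over $M(\rho)$ are types. Yet $M(\rho)$ is not universally measurable: if $p$ has length one and $\rho(p)=1$, then both $\{c\mid p^\frown c\in M(\rho)\}$ and its complement are thick.

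## 6 Conclusion

The Heifetz–Samet ordinal measures how far coherence is from characterizing types. For subsets of the real line we have determined all of its values. In particular, a hierarchy may extend coherently through every countable stage of the final sequence and still fail to be a type. For arbitrary measurable spaces there is nevertheless a single ordinal at which the final sequence has always converged. In this respect $\sigma$-additive beliefs differ from knowledge and from finitely additive beliefs.

We have not determined the least uniform bound. Theorems 4.7 and 5.8 place it between $\mathfrak c^+$ and $(2^{\beth_\omega})^+$. The upper estimate comes from the iterated power sets in the definition of the functions $E_n$, and we do not know whether that growth reflects actual examples. A first step would be to decide whether some measurable space has $\mathfrak H(M)>\mathfrak c^+$.

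We also have no intrinsic description of the spaces with $\mathfrak H(M)=0$. By the remark after Theorem 5.8, even among separable spaces they form a strictly larger class than the universally measurable ones.

## References

1. J. Adámek, S. Milius and L. S. Moss, On Kripke, Vietoris and Hausdorff polynomial functors, *CALCO 2023*, LIPIcs.
2. E. Sparre Andersen and B. Jessen, On the introduction of measures in infinite product sets, *Danske Vid. Selsk. Mat.-Fys. Medd.* 25 (1948).
3. T. Austin and D. Panchenko, A hierarchical version of the de Finetti and Aldous–Hoover representations, *Probab. Theory Related Fields* 159 (2014).
4. I. Ben Yaacov, On theories of random variables, *Israel J. Math.* 194 (2013).
5. D. P. Bertsekas and S. E. Shreve, *Stochastic Optimal Control: The Discrete-Time Case*, Academic Press, 1978.
6. A. Brandenburger and E. Dekel, Hierarchies of beliefs and common knowledge, *J. Econom. Theory* 59 (1993).
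7. S. Fukuda, Topology-free constructions of a universal type space as coherent belief hierarchies, working paper.
8. A. Heifetz and D. Samet, Topology-free typology of beliefs, *J. Econom. Theory* 82 (1998).
9. A. Heifetz and D. Samet, Knowledge spaces with arbitrarily high rank, *Games Econom. Behav.* 22 (1998).
10. A. Heifetz and D. Samet, Coherent beliefs are not always types, *J. Math. Econom.* 32 (1999).
11. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
12. J. Łoś and E. Marczewski, Extensions of measure, *Fund. Math.* 36 (1949).
13. M. Meier, Finitely additive beliefs and universal type spaces, *Ann. Probab.* 34 (2006); arXiv:math/0602656.
14. J.-F. Mertens and S. Zamir, Formulation of Bayesian analysis for games with incomplete information, *Internat. J. Game Theory* 14 (1985).
15. M. S. Moroni and P. Sánchez Terraf, The Zhou ordinal of labelled Markov processes over separable spaces, *Rev. Symb. Log.* (2023); arXiv:2005.03630.
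16. L. S. Moss and I. D. Viglizzo, Final coalgebras for functors on measurable spaces, *Inform. and Comput.* 204 (2006).
17. J. Mycielski, Algebraic independence and measure, *Fund. Math.* 61 (1967).
18. P. Sánchez Terraf, Unprovability of the logical characterization of bisimulation, *Inform. and Comput.* 209 (2011); arXiv:1005.5142.
19. R. M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, *Ann. of Math.* 92 (1970).
20. I. D. Viglizzo, Final sequences and final coalgebras for measurable spaces, *CALCO 2005*, LNCS 3629.
21. J. Worrell, On the final sequence of a finitary set functor, *Theoret. Comput. Sci.* 338 (2005).
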